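# Polynomial-Time PIT from Hardness on All Inputs: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews, Kush, and Tell (2025) showed that, in characteristic zero, polynomial identity testing (PIT) is solvable in polynomial time under the following assumption: some strongly uniform family of arithmetic circuits of size and degree $n^k$ is hard, on all but finitely many inputs, for uniform arithmetic networks with PIT gates of size $n^{O(\sqrt k)}$. We give a short, self-contained proof of this theorem from a weaker assumption. The hard circuits need only be P-uniform, they may have any polynomial size and degree, and the networks have size $n^{c_0}$ for an absolute constant $c_0$.

Two ideas account for the simplification. We compress the wiring of the hard circuit and place the result in that circuit's *input*, so no step has to preserve strong uniformity. We also replace the multivariate reconstruction for the generator of Guo, Kumar, Saptharishi, and Solomon by the solution of one ordinary differential equation.

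## 1 Introduction

In polynomial identity testing we receive a small arithmetic circuit of low degree. We must decide deterministically whether it computes the zero polynomial, and find a non-root if it does not. This paper concerns the lower bounds that suffice to do so in polynomial time.

### 1.1 PIT versus uniform lower bounds

Kabanets and Impagliazzo [KI04] derived quasipolynomial-time PIT from circuit lower bounds. Guo, Kumar, Saptharishi, and Solomon [GKSS22] reached polynomial time in characteristic zero, assuming explicit hard polynomials in constantly many variables. Both results need hardness against non-uniform circuits.

In the Boolean setting, Chen and Tell [CT21] showed that hardness against uniform algorithms suffices, provided that it holds on all but finitely many inputs. Their generator is *targeted* in the sense of Goldreich [Gol11]: it may depend on the circuit being tested. Andrews, Kush, and Tell [AKT25] combined these two lines of work and obtained polynomial-time PIT from an assumption that is close to necessary.

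Theirs is the only earlier proof of this result that we know. It has three substantial parts:

- a depth reduction that preserves strong uniformity;
- a polynomial decomposition built by arithmetizing the formulas that describe the wiring;
- a uniform implementation of the reconstruction of [GKSS22], involving constrained interpolating sets, linear systems, Euler's formula, and partial homogenization.

**Our contribution, in brief.** We keep the framework of [CT21, AKT25] and the generator of [GKSS22]. Ordinary depth reduction replaces the first part, no formulas are arithmetized in the second, and a single recurrence replaces the multivariate induction in the third. We use no lemma from these papers as a black box.

### 1.2 Result statement

**Theorem 1.1** (PIT from hardness on all inputs; informal, see Theorem 6.1). *There is an absolute constant $c_0$ such that the following holds over every field of characteristic zero. Suppose that a P-uniform family of circuits of polynomial size and degree is hard, on all but finitely many inputs, for uniform networks with PIT gates of size $N^{c_0}$, where $N$ is the input length. Then PIT has P-uniform networks of polynomial size.*

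This implies the main theorem of [AKT25], including its bound on the degree of the networks (Corollary 6.2). Allowing an arbitrary polynomial size answers the first open problem in [AKT25, Section 8]. That paper also proves a converse by diagonalization, and a finite-field variation with superpolynomial running time. We do not revisit those two results.

**Organization.** Section 2 outlines the proof and Section 3 fixes the model. Section 4 gives the polynomial decomposition, Section 5 constructs the targeted hitting set, and Section 6 deduces the theorem.

## 2 Technical overview

Let $D\ne0$ be the $n$-variate polynomial being tested. We run the hard circuit $C_N$ on inputs of length $N$, where $N$ is a large constant power of $n$. We will list polynomially many points such that, if $D$ vanishes on all of them, a small network computes $C_N$ correctly on some input.

**Compressing one polynomial.** Let $f$ have $m=O(1)$ variables and degree $O(N)$. The GKSS generator maps a line to the first $n$ Taylor coefficients of $f$ along that line. If $D$ vanishes on its image, then $f$ satisfies an ordinary differential equation along every line. To evaluate $f$ at $x$, we solve this equation along the line from a suitable base point to $x$.

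The initial conditions form a *sketch* of $f$, of length about $n^{m+1}$. This is less than $N$ by the choice of $N$, which is why the size of $C_N$ may be any polynomial.

**Computing the hard function.** We encode the computation $C_N(X)$ as a short sequence of $m$-variate polynomials. Each is easy to evaluate given its predecessor and a polynomial $\hat W$ that encodes the wiring. The network learns a sketch of each polynomial from a sketch of the previous one.

**Putting the wiring in the input.** It remains to evaluate $\hat W$, and this is where [AKT25] need strong uniformity. But $\hat W$ is just one more $m$-variate polynomial, and it does not depend on $X$. We apply the generator to it as well, so we may assume that it has a sketch.

The small network has no way to learn this sketch. The PIT algorithm, however, has time to list all candidate sketches and to make each of them part of an input $X$. Since $C_N$ is hard on every input, it is hard on the one that contains the right sketch.

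**Sources of the ideas.** The decomposition is the sumcheck-based one of [GKR15, CT21], and learning along a downward self-reduction goes back to [IW01]. Lemma 5.3 is the non-degeneracy argument of [GKSS22]. The power-series method is the one Kopparty [Kop15] used for decoding multiplicity codes, a resemblance already noted in [GKSS22]. The auxiliary variable in Lemma 5.4 is Strassen's device for removing divisions [Str73]. Santhanam and Williams [SW13] compressed the description of a uniform circuit in order to prove lower bounds. We have not seen such a compression supplied through the input of a function that is hard on all inputs.

## 3 Preliminaries

Throughout, $\mathbb F$ has characteristic zero and circuits have fan-in two. We write $[t^j]p$ for the coefficient of $t^j$ in $p$. Recall that a nonzero polynomial of degree at most $d$ has a non-root with coordinates in $\{0,\dots,d\}$.

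We use standard *homogenization* [Str73], which splits each gate into its homogeneous parts of degrees $0,\dots,d$ and multiplies the size by $O(d^2)$. Each new gate is labeled by its degree. The children of a sum gate share its label, and the labels of the children of a product gate add up to its label.

### 3.1 Arithmetic networks and encodings

The model is that of [vzG86, AKT25]. An *arithmetic network* has gates for $+,-,\times,\div$, Boolean gates, zero-tests, and selection gates that pass on one of two field elements according to a bit.

Once the choices of the selection gates are fixed, each arithmetic gate computes a rational function. The *degree* of the network is the largest sum of numerator degree and denominator degree, over all gates and all such choices. A family is *$T$-time-uniform* if a Turing machine prints its $N$-th member in time $T(N)$. It is *P-uniform* if this time is polynomial in the size.

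Instances of PIT are encoded using Raz's universal circuit $\mathcal U_n(\Lambda;\xi_0,\dots,\xi_{n-1})$ [Raz10, Proposition 2.8]. It has degree at most $n$ in $\xi$. Its size, total degree, and construction time are at most $n^{c_1}$, for an absolute integer $c_1$. Every $n$-variate polynomial of degree and circuit size at most $n$ equals $\mathcal U_n(\Lambda;\cdot)$ for some vector $\Lambda$ over $\mathbb F$, called its *encoding*. A *PIT gate* receives an encoding and reports whether the encoded polynomial is zero.

### 3.2 Parameters and small polynomials

The hard family determines a constant $\mu$, chosen in Section 4. Set
$$m=3\mu,\qquad N=n^{m+c_1+2},\qquad \delta=2mN,\qquad \Gamma=\{0,\dots,n\delta\}.$$
We assume that $n$ is sufficiently large in terms of the hard family. **The exponent in $N^{O(1)}$ is always absolute**, whereas the exponent in $\mathrm{poly}(n)$ may depend on the hard family.

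**Definition 3.1** (small polynomials). A polynomial over $\mathbb Q$ is *small* if it has degree $N^{O(1)}$ and a circuit for it can be printed uniformly in time $N^{O(1)}$.

By homogenization, we may assume that every gate of this circuit has formal degree $N^{O(1)}$, with constants counted as degree zero. Smallness survives a bounded number of the following operations: sums and products of $N^{O(1)}$ terms, substitution, and extraction of a coefficient in one variable by interpolation. We write $P(\gamma;x)$ when the variables $\gamma$ are parameters whose values a network will supply.

**Lemma 3.2** (using PIT gates). *Let $P(\gamma;x)$ be small. There is a network with PIT gates, printable in time $N^{O(1)}$ and of degree $N^{O(1)}$, that receives $\gamma$ and decides whether $P(\gamma;\cdot)$ is zero. If it is not, the network outputs a non-root whose coordinates are selected from fixed integers.*

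*Proof.* We first compute the encoding of $P(\gamma;\cdot)$. Raz's circuit forms homogeneous polynomials of positive degree as linear combinations of variables, or of products of two such polynomials of lower degree. An encoding lists the coefficients of these combinations.

As in Raz's proof, split each gate of $P$ into its homogeneous parts in $x$. Go through the gates in order and write each part of positive degree as such a combination, treating the parts of degree zero as scalars. This computes the encoding from $\gamma$ by $N^{O(1)}$ additions and multiplications, in degree at most the formal degree of the circuit. A PIT gate now decides whether the polynomial is zero.

To find a non-root, let $d$ bound the degree of $P$. Set the variables one at a time, each to the least value in $\{0,\dots,d\}$ that leaves the polynomial nonzero. Each test is of the kind just described, with the values already chosen appended to $\gamma$. ∎

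## 4 A polynomial decomposition for P-uniform circuits

Fix a P-uniform family $\{C_N\}$ of polynomial-size circuits computing maps $\mathbb F^N\to\mathbb F^N$ of polynomial degree. Only the outputs are assumed to have low degree.

We need a weak form of classical depth reduction [VSBR83, MRK88]. We include a proof to show that it is effective.

**Lemma 4.1** (depth reduction). *Given a circuit $C$ of size $s$ whose outputs have degree at most $d$, one can construct in time polynomial in $s$ and $d$ an equivalent circuit $C'$ of depth $O(\log^3(sd))$. The constants of $C'$ are specified by a variable-free circuit built on the constants of $C$.*

*Proof.* Homogenize $C$ up to degree $d$. The gates labeled $0$ form a variable-free circuit, and we use their values as constants.

Suppose that all gates with label below $2^j$ have been computed. Let $v$ be the vector consisting of $1$ followed by the values of the gates with labels in $[2^j,2^{j+1})$, in topological order. Every product gate in this range has a child that is already computed. So each later coordinate of $v$ is a linear combination of earlier coordinates, with coefficients available in constant additional depth.

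Thus $v=Mv$ for a lower triangular matrix $M$ with diagonal $(1,0,\dots,0)$, and $v$ is the first column of $M^r$ for every $r\ge\dim v$. Repeated squaring computes it in depth $O(\log^2(sd))$. After $O(\log d)$ such stages, add up the homogeneous parts of each output. ∎

Apply the lemma to $C_N$ to obtain $C'_N$. Adding gates if needed, let gate $0$ be the constant $1$, gates $1,\dots,N$ the inputs, and gates $N+1,\dots,2N$ the outputs. Choose $\mu$ so that, for large $N$, there are at most $N^\mu$ gates and the depth is less than $\Delta=\mu\lceil\log N\rceil^3$. Put $H=\{0,\dots,N-1\}$, and identify gate numbers with elements of $H^\mu$ by writing them in base $N$.

**Proposition 4.2** (decomposition). *Let $L=(2\mu+1)\Delta$. There is a polynomial $\hat W$, and for each $X\in\mathbb F^N$ there are polynomials $f_0^X,\dots,f_L^X$, with the following properties. All of them have $m$ variables and degree at most $\delta$, and $\hat W$ does not depend on $X$.*

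1. *(Explicitness.) A circuit printable in time $\mathrm{poly}(n)$ computes all their coefficients from $X$.*
2. *(Endpoints.) The polynomial $f_0^X(x)$ is small as a polynomial in $(X,x)$. The outputs of $C_N(X)$ are the values of $f_L^X$ at $(u,0,0)$ for $u=N+1,\dots,2N$.*
3. *(Downward self-reducibility.) Each $f_\ell^X$ with $\ell\ge1$ is obtained from $f=f_{\ell-1}^X$ by one of the rules*
$$(u,v,w)\mapsto \hat W(u,v,w)\,f(v,0,0)\,f(w,0,0),\tag{4.1}$$
$$x\mapsto\sum_{\alpha\in H}f(x_1,\dots,x_{j-1},\alpha,x_{j+1},\dots,x_m).\tag{4.2}$$
*Here $u,v,w$ are blocks of $\mu$ variables. The rule and the index $j$ depend only on $\ell$ and $\mu$.*

*Proof.* Let $V_0:H^\mu\to\mathbb F$ be the vector $(1,X_1,\dots,X_N,0,\dots,0)$. Update all entries simultaneously, replacing $V(u)$ by

- $V(v)V(w)$, if gate $u$ is $v\times w$;
- $V(v)V(0)+V(w)V(0)$, if gate $u$ is $v+w$;
- $c\,V(0)V(0)$, if gate $u$ is the constant $c$;
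- $V(u)V(0)$, if $u$ is an input or an unused name.

The resulting vectors satisfy
$$V_r(u)=\sum_{v,w\in H^\mu}W(u,v,w)\,V_{r-1}(v)V_{r-1}(w)$$
for a table $W$ that does not depend on $X$. By induction, $V_r(0)=1$, the input entries never change, and $V_r$ gives the correct value of every gate of depth less than $r$. Hence $V_\Delta$ contains $C_N(X)$.

Let $\hat W(u,v,w)$ and $f_0^X(u)$ be the polynomials of individual degree less than $N$ that interpolate $W$ and $V_0$. The second is a combination of only $N+1$ Lagrange basis polynomials, so it is small.

Now repeat the following block of steps $\Delta$ times: apply (4.1), and then apply (4.2) for $j=\mu+1,\dots,m$. After $r$ blocks the polynomial depends only on $u$, has individual degree less than $N$, and agrees with $V_r$ on $H^\mu$.

All individual degrees stay below $2N$. So each polynomial has degree at most $\delta$ and has $\mathrm{poly}(n)$ coefficients. These can be computed by following the definitions, using Lemma 4.1 for the entries of $W$. ∎

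## 5 A targeted hitting set from the GKSS generator

The main result of this section makes no hardness assumption.

**Theorem 5.1** (targeted hitting set). *For $\{C_N\}$ as in Section 4, the following hold for all large $n$.*

1. ***(Generator.)*** *A circuit printable in time $\mathrm{poly}(n)$ maps each encoding $\Lambda$ to a list $\mathcal H_\Lambda$ of points in $\mathbb F^n$.*
2. ***(Reconstruction.)*** *There is a network $R_N$ with PIT gates, printable in time $N^{O(1)}$ and of degree at most $2^{(\log N)^5}$, with the following property. If $D=\mathcal U_n(\Lambda;\cdot)$ is nonzero and vanishes on $\mathcal H_\Lambda$, then $R_N(X)=C_N(X)$ for some $X\in\mathbb F^N$.*

### 5.1 The generator

For an $m$-variate polynomial $f$ of degree at most $\delta$, the GKSS generator is
$$G_f=(g_0,\dots,g_{n-1}),\qquad g_j(Z,Y)=[t^j]\,f(Z+tY).$$
Each $g_j$ has total degree at most $\delta$, and degree at most $j$ in $Y$.

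A *seed* is a tuple $\sigma=(i,b,z,y)$ with $0\le i,b<n$ and $z,y\in\mathbb F^m$. The *sketch* $\mathrm{sk}_\sigma(f)$ consists of the indicator vector of $(i,b)$, the points $z$ and $y$, and the table
$$\big(g_j(z,\beta)\ :\ 0\le j<n,\ \beta\in\{0,\dots,n-1\}^m\big).$$
Its length is $n^2+2m+n^{m+1}$, so an encoding and a sketch together fit into $N$ coordinates.

**Construction 5.2** (the hitting set). For each seed $\sigma$ with $z,y\in\Gamma^m$, let
$$X_\sigma=(\Lambda,\ \mathrm{sk}_\sigma(\hat W),\ 0,\dots,0)\in\mathbb F^N.$$
The list $\mathcal H_\Lambda$ consists of the values of $G_f$ on $\Gamma^{2m}$, where $f$ ranges over $\hat W$ and all the polynomials $f_\ell^{X_\sigma}$.

There are $\mathrm{poly}(n)$ seeds and grid points, so Proposition 4.2(1) gives the first part of Theorem 5.1. Since $D\circ G_f$ has degree at most $n\delta$, if $D$ vanishes on $\mathcal H_\Lambda$ then $D\circ G_f\equiv0$ for every one of these polynomials $f$.

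### 5.2 Reconstructing a single polynomial

In this subsection, fix $D=\mathcal U_n(\Lambda;\cdot)$, a point $a$ with $D(a)\neq0$, and a polynomial $f$ of degree at most $\delta$ with $D\circ G_f\equiv0$. Define
$$E_{i,b}(\xi_0,\dots,\xi_i)=\frac{\partial^bD}{\partial\xi_i^b}(\xi_0,\dots,\xi_i,a_{i+1},\dots,a_{n-1}).$$
This is a small polynomial in $(\Lambda,a,\xi)$. When composing it with $G_f$, we ignore the unused coordinates. Call a seed $(i,b,z,y)$ *good for $f$* if
$$E_{i,b}\circ G_f\equiv0\qquad\text{and}\qquad E_{i,b+1}(G_f(z,y))\ne0.$$

**Lemma 5.3** (good seeds exist). *Some seed with $z,y\in\Gamma^m$ is good for $f$.*

*Proof.* We have $E_{n-1,0}\circ G_f\equiv0$. Let $i$ be least with $E_{i,0}\circ G_f\equiv0$, and consider $E_{i,0}(g_0,\dots,g_{i-1},\xi_i)$ as a polynomial in $\xi_i$ over $\mathbb F[Z,Y]$. It vanishes at $g_i$. It does not vanish at $a_i$, by minimality of $i$, or because $D(a)\ne0$ when $i=0$.

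Let $b+1\le n$ be the multiplicity of the root $g_i$. In characteristic zero, this gives $E_{i,b}\circ G_f\equiv0$ and $E_{i,b+1}\circ G_f\not\equiv0$. The latter has degree at most $n\delta$, so it has a non-root in $\Gamma^{2m}$. ∎

**Lemma 5.4** (evaluating $f$ from a sketch). *There are small polynomials $\Psi$ and $U$, independent of $D$, $a$, and $f$, with the following property. If $\sigma$ is good for $f$ and $S=\mathrm{sk}_\sigma(f)$, then $\Psi(\Lambda,a,S)\ne0$, and the **key***
$$\gamma=\big(\Lambda,\ a,\ S,\ 1/\Psi(\Lambda,a,S)\big)$$
*satisfies $U(\gamma;x)=f(x)$ as polynomials in $x$.*

*Proof.* It suffices to treat one pair $(i,b)$, since we can combine the results for all $n^2$ pairs linearly using the indicator vector in $S$. Write $E=E_{i,b}$ and $E'=E_{i,b+1}=\partial E/\partial\xi_i$.

**The equation.** Work over the ring $A=\mathbb F[x][\eta]/(\eta^{\delta+1})$, and put
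$$\tilde y=y+\eta(x-z-y),\qquad p(t)=f(z+t\tilde y)=\sum_{r=0}^{\delta}p_rt^r.$$
The direction $\tilde y$ equals $y$ at $\eta=0$, and leads from $z$ to $x$ at $\eta=1$. Since $f(z+\tilde y)$ has degree at most $\delta$ in $\eta$, truncation loses nothing. Therefore $f(x)$ is the sum of all the $\eta$-coefficients of $p_0+\dots+p_\delta$.

Write $p^{[j]}=\frac1{j!}\,d^jp/dt^j$. Then $p^{[j]}=g_j(z+t\tilde y,\tilde y)$, so the identity $E\circ G_f\equiv0$ yields
$$E\big(p^{[0]},\dots,p^{[i]}\big)=0.\tag{5.1}$$

**Initial conditions.** For $j\le i$, the polynomial $g_j(z,\cdot)$ has degree less than $n$. So $p_j=g_j(z,\tilde y)$ is obtained from the table in $S$ by Lagrange interpolation with $n^m\le N$ terms.

Let $\psi=E'(p_0,\dots,p_i)$, and define $\Psi=[\eta^0]\psi$. This equals $E'(G_f(z,y))$, which is nonzero. With $\kappa=1/\Psi$, the element $1-\kappa\psi$ is divisible by $\eta$, and so
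$$\psi^{-1}=\kappa\sum_{j=0}^{\delta}(1-\kappa\psi)^j.\tag{5.2}$$

**The recurrence.** Let $1\le r\le\delta-i$, and let $q=\sum_{j<i+r}p_jt^j$ be the part of $p$ already computed. Modulo $t^{r+1}$,
$$p^{[j]}\equiv q^{[j]}\quad(j<i),\qquad p^{[i]}\equiv q^{[i]}+\binom{i+r}{i}p_{i+r}t^r.$$
Substitute this into (5.1) and expand $E$ to first order in its last argument. Higher-order terms are divisible by $t^{2r}$, and $q^{[j]}(0)=p_j$ for $j\le i$. Comparing coefficients of $t^r$ gives
$$p_{i+r}=-\binom{i+r}{i}^{-1}\psi^{-1}\cdot[t^r]\,E\big(q^{[0]},\dots,q^{[i]}\big).\tag{5.3}$$

**Size and degree.** Regard $\Lambda,a,S,\kappa,x$ as indeterminates. Let $U$ be the polynomial obtained by carrying out the interpolation, (5.2), (5.3), and the final summation. Each of the at most $\delta$ uses of (5.3) evaluates a circuit for $E$ once, on polynomials truncated at degree $\delta$ in $\eta$ and $t$, and reuses the earlier coefficients. The costs add up, so a circuit for $U$ can be printed in time $N^{O(1)}$.

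For the degree in these indeterminates, expand (5.3). Each term is a product of two factors.

- The first consists of $\psi^{-1}$, a coefficient of $E$, and at most $n$ of $p_0,\dots,p_i$. Its degree is at most some $d_0=N^{O(1)}$ that does not depend on $r$.
- The second is $p_{i+r_1}\cdots p_{i+r_h}$ with $1\le r_\nu<r$ and $\sum_\nu r_\nu\le r$. The last bound holds because $p_{i+r_\nu}$ occurs in $q^{[j]}$ with the power $t^{i+r_\nu-j}$, and $j\le i$.

We have $\sum_\nu(2r_\nu-1)\le2r-2$, using $r_\nu<r$ when $h\le1$ and $\sum_\nu r_\nu\le r$ when $h\ge2$. By induction, $\deg p_{i+r}\le(2r-1)d_0$. Hence $U$ is small, and so is $\Psi$. ∎

**Lemma 5.5** (learning a sketch). *Let $P(\gamma;x)$ be small. There is a network with PIT gates, printable in time $N^{O(1)}$ and of degree $N^{O(1)}$, that receives $\Lambda$, $a$, and a value $\gamma$ with $P(\gamma;\cdot)=f$, and outputs $\mathrm{sk}_\sigma(f)$ for a seed $\sigma$ that is good for $f$.*

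*Proof.* The polynomials $g_j=[t^j]P(\gamma;Z+tY)$ are small, and so are the polynomials $E_{i,b}\circ G_f$, with parameters $(\Lambda,a,\gamma)$. Apply Lemma 3.2 to each of the latter. Select the first pair $(i,b)$ for which $E_{i,b}\circ G_f$ is zero and $E_{i,b+1}\circ G_f$ is not, together with the non-root $(z,y)$ that was found. Such a pair exists by Lemma 5.3. Finally, evaluate the $n^{m+1}\le N$ table entries $g_j(z,\beta)$. ∎

### 5.3 The reconstruction network

We now prove the second part of Theorem 5.1. On input $X$, the network $R_N$ reads the first coordinates of $X$ as an encoding $\Lambda$ followed by a sketch $S$. It then acts as follows.

1. Find a non-root $a$ of $D=\mathcal U_n(\Lambda;\cdot)$ using Lemma 3.2.
2. Form the key $\gamma_W$ from $(\Lambda,a,S)$ as in Lemma 5.4.
3. For $\ell=0,\dots,L$, express $f_\ell^X$ as a small polynomial with known parameters. For $\ell=0$, use Proposition 4.2(2). For $\ell\ge1$, use (4.1) or (4.2), with $U(\gamma_W;\cdot)$ in place of $\hat W$ and $U(\gamma_{\ell-1};\cdot)$ in place of $f$. Learn a sketch by Lemma 5.5, and form its key $\gamma_\ell$.
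4. Output the values of $U(\gamma_L;\cdot)$ at the $N$ points of Proposition 4.2(2).

A zero denominator is replaced by $1$, so the network is defined on every input.

**Correctness.** Suppose that $D\ne0$ vanishes on $\mathcal H_\Lambda$. The point $a$ found in Step 1 depends only on $\Lambda$, and $\hat W$ does not depend on the input. By Lemma 5.3, some seed $\sigma$ with $z,y\in\Gamma^m$ is good for $\hat W$ with respect to this $a$. Take $X=X_\sigma$.

By Lemma 5.4, $U(\gamma_W;\cdot)=\hat W$. By Construction 5.2, $D\circ G_f\equiv0$ for every $f=f_\ell^X$. Lemmas 5.5 and 5.4 then give $U(\gamma_\ell;\cdot)=f_\ell^X$, by induction on $\ell$. Hence $R_N(X)=C_N(X)$.

**Size and uniformity.** Every key is used with the same polynomial $U$, so the cost of a round does not grow with $\ell$. Each round is printable in time $N^{O(1)}$, and there are $O(\mu^2\log^3N)$ rounds. Thus $R_N$ is printable in time $N^{O(1)}$. The printing machine knows nothing about $\{C_N\}$ except $\mu$.

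**Degree.** Fix the choices of the selection gates. Suppose that the values computed so far have a common denominator, and that it and all the numerators have degree at most $d$. A round applies polynomials of degree $N^{O(1)}$ and takes one reciprocal. So the same holds afterwards with $N^{O(1)}d$ in place of $d$. The degree of $R_N$ is therefore at most $N^{O(L)}\le2^{(\log N)^5}$ for large $N$. This proves Theorem 5.1. ∎

## 6 Proof of the main result

**Theorem 6.1** (PIT from hardness on all inputs). *There is an absolute constant $c_0$ such that the following holds for every field $\mathbb F$ of characteristic zero.*

- ***Assumption:*** *There is a P-uniform family $\{C_N\}$ of polynomial-size circuits, computing maps $\mathbb F^N\to\mathbb F^N$ of polynomial degree, with the following property. For every $N^{c_0}$-time-uniform family $\{R_N\}$ of networks with PIT gates, of size at most $N^{c_0}$ and degree at most $2^{(\log N)^{c_0}}$, we have $R_N(X)\ne C_N(X)$ for all large $N$ and all $X\in\mathbb F^N$.*
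- ***Conclusion:*** *Both the decision and the search version of PIT over $\mathbb F$ are solved by a P-uniform family of arithmetic networks of polynomial size.*

*Proof.* Let $c_0\ge5$ exceed the absolute exponent in Theorem 5.1(2). Take $R_N$ from that theorem when $N=n^{m+c_1+2}$ with $n$ large, and let $R_N$ output zeros at all other lengths. The assumption applies to this family. So for all large $n$, no nonzero $D=\mathcal U_n(\Lambda;\cdot)$ vanishes on $\mathcal H_\Lambda$.

The PIT network computes $\mathcal H_\Lambda$ and evaluates $D$ on it. It outputs the first non-root, or reports that $D$ is zero if there is none. For the finitely many remaining values of $n$, it searches the grid $\{0,\dots,n\}^n$. ∎

**Corollary 6.2** (the main theorem of [AKT25]; see Section 7.2.1 there). *Let $c,k>1$. Suppose that a $\log^c$-uniform family of circuits of size and degree $N^k$ is hard, on all but finitely many inputs, for P-uniform networks with PIT gates of size $N^{c_0\sqrt k}$ and degree $2^{(\log N)^{c_0}}$. Then the conclusion of Theorem 6.1 holds.*

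*Proof.* In a $\log^c$-uniform family, the wiring is decided by P-uniform formulas of polylogarithmic size, and the values of the leaves are computed by P-uniform arithmetic circuits. Evaluate the formulas on all triples of gates in each layer, and attach those circuits at the leaves. This gives a P-uniform family of polynomial size that computes the same maps. The networks considered in Theorem 6.1 are among those considered here, so its assumption holds. ∎

**Remark 6.3** (on the form of the assumption). We bound the printing time of $R_N$ by a fixed polynomial because a machine with arbitrary polynomial time may be able to hard-wire $C_N(0)$.

The number of outputs also matters. If $\mathbb F$ is algebraically closed and $C_N$ has $N$ outputs of degree at most $d$, then the system $C_N(X)_j=X_j^{d+1}$ has a solution by Bézout's theorem. Over such fields one should therefore allow more outputs. Step 4 of $R_N$ costs $N^{O(1)}$ per output, so our proof works unchanged with $N^2$ outputs. Theorem 5.1 relies on neither of these observations.

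## 7 Open problems

**Problem 7.1.** Adapt this proof to finite fields of small characteristic. Lemma 5.3 uses ordinary derivatives to handle multiple roots, and (5.3) divides by binomial coefficients.

**Problem 7.2.** Allow the hard function to be computed by a network rather than a circuit, as it is in the converse theorem of [AKT25]. The obstacle is that Section 4 does not handle zero-tests.
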